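# Chains with wells – a many-body Hofstadter butterfly in one-dimensional spin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Complex next-nearest-neighbor couplings thread an XY spin chain with magnetic flux. Exact diagonalization of short chains has suggested that the strongly interacting spin flips can then form Chern insulators. Here we prove that such phases exist in arbitrarily long chains, and that they are dense on the flux axis. A fan of magnetization plateaus emanates from every rational flux $p/q$. At a nearby flux $\alpha$, the $n$th plateau has a unique ground state with $n|q\alpha-p|$ spin flips per rung and Chern number $\pm nq$. Its gap is bounded below independently of the chain length, and we determine it to leading order. The result holds for any ratio of the two couplings and any finite-range repulsion. For a dense $G_\delta$ set of fluxes, one and the same chain has infinitely many topological plateaus.

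## I. Introduction

The spectrum of a lattice particle in a magnetic field is riddled with gaps [2], and free fermions which fill all states below one of them form a Chern insulator [3]. Graß, Muschik, Celi, Chhajlany, and Lewenstein [1] brought this physics to spin chains. With first- and second-neighbor couplings, an XY chain is a triangular ladder, and complex couplings put flux through its plaquettes. A single spin flip, or magnon, then has a butterfly spectrum. Several magnons behave as hard-core bosons. Diagonalizing short chains at fluxes with unit numerator, Graß *et al.* found gapped states at low fillings, with the Chern numbers of filled fermionic bands.

Whether these states survive in the thermodynamic limit is a strong-coupling question. A Jordan-Wigner transformation turns the second-neighbor hopping into a fermionic interaction as large as the hopping itself, while most gaps of the butterfly are much smaller.

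Related plateaus have been seen numerically in modulated spin chains [4,5] and bosonic superlattices [6]. A $K$-theoretic analysis of quasiperiodic spin chains treats a fixed number of magnons and leaves finite density open [7]. The closest rigorous results known to us concern weak coupling. Mastropietro proved persistence of gaps in interacting Aubry-André and Hofstadter models [8], and Marcelli *et al.* extended the colored butterfly to weakly interacting fermions in two dimensions [9].

In this article we prove that the chain of Ref. [1] has interacting Chern insulator phases next to every rational flux, with no smallness condition on any coupling. The argument has three steps. First, we uncover a hidden positivity of the ladder, which forces its lowest band to have a single nondegenerate minimum at every rational flux. A small detuning of the flux therefore turns the chain into an array of wide harmonic wells. Second, the magnons in one well are so dilute that they fermionize in the sense of Girardeau [10], although they can hop past each other. Third, the coupling between wells is large, but it can be arranged to be a positive operator which almost annihilates the product of the well ground states. Such a coupling cannot close the gap.

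Several tools are borrowed. Semiclassical quantization near rational flux goes back to Wilkinson, Rammal and Bellissard, and Helffer and Sjöstrand [11]. Our expansion in a well is of the two-scale type used in Ref. [12]. The stability step adapts the method of Bravyi, Hastings, Michalakis, and Zwolak [13]. All proofs are given in the appendices.

## II. Model

We consider a ring of $2L$ spins, in which sites $2x$ and $2x+1$ form rung $x$. With $\hat n_j=\sigma_j^+\sigma_j^-$ and $\hat N=\sum_j\hat n_j$, the Hamiltonian is

$$
\begin{aligned}
H={}&-J_1\sum_x\left(e^{it_x}\sigma^+_{2x+1}\sigma^-_{2x}+\sigma^+_{2x+2}\sigma^-_{2x+1}+{\rm H.c.}\right)\\
&-J_2\sum_j\left(\sigma^+_{j+2}\sigma^-_j+{\rm H.c.}\right)+\sum_{j<j'}V_{j'-j}\,\hat n_j\hat n_{j'}-\mu\hat N,
\end{aligned}\tag{1}
$$

where $t_x=2\pi\alpha x-\theta$ and $\alpha L\in\mathbb Z$. The couplings $J_1,J_2>0$ are arbitrary, and $\mu$ represents the polarizing field. The repulsion $V_d\ge0$ is an optional $\sigma^z\sigma^z$ coupling of finite range and arbitrary strength.

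The model of Ref. [1] has $J_1=J_2$ and $V=0$. We normalize the flux so that $\alpha=1/Q$ gives $2Q$ bands, as in Table I of that work.

To define the many-body Chern number [14], we multiply each hop that crosses a fixed cut from left to right by $e^{i\phi}$. If the ground state $\Psi(\theta,\phi)$ is always unique, its Chern number $\mathcal C$ is the winding number of the Berry phase $-i\oint\langle\Psi|\partial_\phi\Psi\rangle\,d\phi$ as $\theta$ goes from $0$ to $2\pi$. It counts the magnons pumped to the right per cycle.

In Ref. [1], $\theta$ sits on the legs. A gauge transformation moves it to the rungs and shifts $\phi$ by a multiple of $\theta$, so the two Chern numbers agree up to the choice of orientation.

## III. Results

### A. Landau levels at every rational flux

Let $h$ be the one-magnon hopping matrix of Eq. (1). At $\alpha=p/q$, in lowest terms, we write

$$
t_x=2\pi px/q+\pi(q-1)/q+\eta .\tag{2}
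$$

Let $e^{i\xi}$ be the eigenvalue of the translation by $q$ rungs, and put $\zeta=\xi+q\eta$. The lowest band $E(\xi,\zeta)$ is $2\pi$-periodic in both arguments.

**Proposition 1.** *For all $p/q$ and all $J_1,J_2>0$, the lowest eigenvalue $e_*=E(0,0)$ is simple, and there are $a,b,c>0$ such that*

$$
E(\xi,\zeta)\ge e_*+c\,(2-\cos\xi-\cos\zeta),
$$

$$
E(\xi,\zeta)=e_*+a\xi^2+b\zeta^2+O(|\xi|^3+|\zeta|^3).\tag{3}
$$

This excludes a second valley in momentum, which would give the magnons an internal label and spoil fermionization.

Now let $\alpha=p/q+\delta$. Equation (2) still holds if $\eta$ drifts along the chain,

$$
\eta_x=2\pi\delta x-\theta-\pi(q-1)/q .
$$

The local band bottom equals $e_*$ wherever $\eta_x\in(2\pi/q)\mathbb Z$. The ring therefore contains $M=q|\delta|L$ wells. In each well the one-magnon levels are $e_*+|\delta|\lambda_l+o(\delta)$, with

$$
\lambda_l=\lambda_0+l\omega\quad(l=1,2,\dots),\qquad \omega=4\pi q^2\sqrt{ab}.\tag{4}
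$$

The offset $\lambda_0$, which may depend on the sign of $\delta$, is fixed by Eq. (C2). For $p/q=0$ one has

$$
e_*=-2J_1-2J_2,\qquad \omega=2\pi\sqrt{J_1J_2},\qquad \lambda_l=\omega\,(l-\tfrac12).\tag{5}
$$

### B. Interacting Chern insulators

Our main result is that each gap between these levels carries a phase of the interacting chain.

**Theorem 2.** *Fix $J_1,J_2,V$, a fraction $p/q$, an integer $n\ge1$, and $0<\kappa<\omega/2$. There is $\delta_0>0$ with the following property. Let $\alpha=p/q+\delta$ with $0<|\delta|<\delta_0$, and let*

$$
\mu=e_*+\nu|\delta|,\qquad \lambda_n+\kappa\le\nu\le\lambda_{n+1}-\kappa .\tag{6}
$$

*Then, for every ring with $\alpha L\in\mathbb Z$ and $M\ge3$, and for all $\theta$ and $\phi$:*

*(a) $H$ has a unique ground state. It contains exactly $nM$ magnons, so its density per rung is $\rho=n|q\alpha-p|$.*

*(b) The gap $\Delta$ in the full Hilbert space and the gap $\Delta_{\rm fix}$ at fixed magnetization are*

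$$
\Delta=|\delta|\,[\min(\nu-\lambda_n,\lambda_{n+1}-\nu)+o(1)],\qquad \Delta_{\rm fix}=|\delta|\,[\omega+o(1)].\tag{7}
$$

*Here $o(1)\to0$ as $\delta\to0$, uniformly in $L,\theta,\phi,\nu$.*

*(c) The many-body Chern number is $\mathcal C=nq\,\mathrm{sgn}\,\delta$.*

*(d) The value $\mu$ lies in a gap of $h$. Free fermions filling the bands below it have the same density and Chern number.*

The case $p/q=0$ and $\alpha=1/Q$ is the situation studied in Ref. [1]. For every $n$ and all sufficiently large $Q$, the state at filling $n/(2Q)$ per site is gapped with $|\mathcal C|=n$, and its gap at fixed magnetization is asymptotically $2\pi\sqrt{J_1J_2}/Q$. Every other fraction $p/q$ gives a further family, whose Chern numbers are multiples of $q$.

Since $\kappa$ is arbitrary, the integer plateaus fill all but a vanishing fraction of the field range between $e_*+\lambda_1|\delta|$ and $e_*+\lambda_{n+1}|\delta|$. Ref. [1] suggested that a $\sigma^z\sigma^z$ repulsion could produce fractional states, and such states were later found numerically in other modulated chains [15]. In the present regime, a fixed finite-range repulsion can only produce fractional plateaus of width $o(\delta)$.

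### C. Fractal phase diagram

The threshold $\delta_0$ does not depend on the denominator of $\alpha$, so the theorem extends to irrational fluxes. We say that the infinite chain has a *plateau* if, for all $\mu$ in an interval, one and the same state satisfies

$$
\langle O^\dagger[H,O]\rangle\ge\Delta\left(\langle O^\dagger O\rangle-|\langle O\rangle|^2\right)\tag{8}
$$

for all local operators $O$ and some $\Delta>0$. This is the usual definition of a gapped ground state in infinite volume. We assign to the plateau the common Chern number of the approximating rings. By Theorem 2, it equals the Středa slope $d\rho/d\alpha$ [16].

**Corollary 3.** *Fix $J_1,J_2,V$. For every real $\alpha$ with $0<|\alpha-p/q|<\delta_0$, the infinite chain has a plateau with density $n|q\alpha-p|$ and Chern number $nq\,\mathrm{sgn}(q\alpha-p)$. Hence topological plateaus exist for an open dense set of fluxes. For a dense $G_\delta$ set of fluxes there are infinitely many of them, with densities tending to zero and unbounded Chern numbers.*

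## IV. Experimental implementation

For $V=0$, Eq. (1) is the effective Hamiltonian targeted by the driving protocol of Ref. [1]. A triangular spin ladder with synthetic flux has since been realized with trapped ions [17].

The most accessible fan starts at zero flux. For $J_1=J_2=J$, the wells are $2/\alpha$ spins apart. Near saturation, the magnetization curve should show steps of width approximately $2\pi\alpha J$ in $\mu$, each adding one magnon per well. A slow sweep of $\theta$ through $2\pi$ moves every cloud of $n$ magnons to the next well, which site-resolved spin detection can record.

These statements are asymptotic in $\alpha$ and concern the static Hamiltonian (1). They do not account for heating or for residual couplings beyond second neighbors.

## V. Summary and Outlook

We have proved that the XY chain with synthetic flux has gapped topological phases at finite magnon density in the thermodynamic limit. They form a fan at every rational flux, and their densities, Chern numbers, and leading-order gaps are given by Theorem 2. The hard-core bosons share these quantities with free fermions because they are dilute within each well.

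The threshold $\delta_0$ comes from a compactness argument and is not explicit. The theorem therefore does not settle a prescribed flux such as $\alpha=1/3$, nor the region near half filling. We also make no claim about the measure of the $G_\delta$ set. A quantitative form of Lemma C would be a first step toward the first and last of these questions.

## Appendix A: Minimum of the lowest band

Let $U$ be the translation by one rung, and let $W$ be multiplication by $e^{it_x}$, with $t_x$ from Eq. (2). In the basis of even and odd sites,

$$
h=-J_2(U+U^\dagger)-J_1\begin{pmatrix}0&W^\dagger+U\\ W+U^\dagger&0\end{pmatrix}.
$$

We restrict to the sector $U^q=e^{i\xi}$ and put $Z=UW$. Then $ZU=e^{2\pi ip/q}UZ$ and $Z^q=(-1)^{q-1}U^qW^q=e^{i\zeta}$. Conjugation with ${\rm diag}(1,U)$ gives

$$
h\cong-J_2(U+U^\dagger)-J_1\begin{pmatrix}0&1+Z^\dagger\\ 1+Z&0\end{pmatrix}.\tag{A1}
$$

If one of the $q\times q$ matrices $U$ and $Z$ is diagonalized, the other becomes a cyclic shift, with total phase $\zeta$ or $\xi$ respectively.

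We use the following fact twice. Let $T$ be a Hermitian matrix on a finite connected graph, with real on-site terms and hopping amplitudes $-c_ee^{i\gamma_e}$, where $c_e>0$. Multiple edges and loops are allowed. For vanishing phases, the Perron-Frobenius theorem gives a simple ground state $f>0$ with energy $E_0$. Expanding the squares shows that

$$
\langle fv,(T-E_0)fv\rangle=\sum_e c_e f_{e^+}f_{e^-}\,|v_{e^+}-e^{i\gamma_e}v_{e^-}|^2,
$$

where $e^\pm$ are the endpoints of $e$. Suppose that every vertex lies on a cycle with total phase $\gamma$. Along that cycle, the moduli of the differences add up to at least $|1-e^{i\gamma}|$ times the value of $|v|$ at the vertex. Hence

$$
T\ge E_0+c\,(1-\cos\gamma)\tag{A2}
$$

for some $c>0$.

First diagonalize $U$. Then (A1) is a single ring of $2q$ sites with hopping $-J_1$, real on-site energies, and flux $\zeta$. Thus $E(\xi,0)$ is simple, and

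$$
E(\xi,\zeta)\ge E(\xi,0)+c(1-\cos\zeta).
$$

The constant is uniform in $\xi$ by compactness. Complex conjugation shows that $E$ is even in $\zeta$.

Next set $\zeta=0$ and diagonalize $Z$, whose eigenvalues are $e^{i\gamma_s}$ with $\gamma_s=2\pi s/q$. In terms of Pauli matrices $\tau$ for the $2\times2$ structure, the second term of (A1) becomes

$$
-J_1\left[(1+\cos\gamma_s)\tau^x+\sin\gamma_s\,\tau^y\right].
$$

A uniform rotation about the $x$ axis turns $\tau^y$ into $\tau^z$ and leaves the $J_2$ term unchanged. We obtain two rings of $q$ sites, each with flux $\xi$, joined by the *nonpositive* amplitudes $-J_1(1+\cos\gamma_s)$. The amplitude at $s=0$ is nonzero, so the graph is connected. Now (A2) gives $E(\xi,0)\ge e_*+c(1-\cos\xi)$.

The two bounds prove the inequality in Proposition 1. Since $e_*$ is simple, $E$ is analytic near the origin. Evenness in $\zeta$ removes the mixed quadratic term, and the inequality gives $a,b>0$. ∎

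## Appendix B: Decomposition into wells

We put $\epsilon=\sqrt{|\delta|}$ and $k=h-e_*$, and take $\delta$ small. Constants $c,C>0$ may change from line to line. They never depend on $\delta,L,\theta,\phi$, or the well.

The estimates in Appendices B and C concern proper intervals of the ring. There the twist can be gauged away, and the interval can be regarded as part of $\mathbb Z$.

Since $p$ and $q$ are coprime, a translation by an integer number of rungs brings any well to the form (2) with

$$
\eta_x=2\pi\delta(x-x_0),\qquad |x_0|\le q .
$$

We group $q$ rungs into a supercell, $x=qy+s$ with $0\le s<q$, so that $\psi(y)\in\mathbb C^{2q}$. Let $u$ be the normalized lowest Bloch vector at $\xi=\eta=0$, and let $\Pi$ project on $u$ in each supercell. With $\nabla\psi(y)=\psi(y+1)-\psi(y)$, define

$$
\mathcal Q(\psi)=\|\eta\psi\|^2+\|(1-\Pi)\psi\|^2+\|\nabla\psi\|^2 .
$$

*Lower bounds.* Let $k(\eta)$ be the periodic operator with $\eta$ frozen. Proposition 1 implies

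$$
\begin{aligned}
k(\eta)&\ge c(1-\cos q\eta)&&\text{for all }\eta,\\
k(\eta)&\ge c\,[\eta^2+(1-\Pi)+\nabla^\dagger\nabla]&&\text{for }|\eta|\le 3\pi/(2q).
\end{aligned}\tag{B1}
$$

To check the second bound, pass to Bloch matrices. Near $\xi=\eta=0$, the lowest eigenvalue is at least $c(\xi^2+\eta^2)$, the others are at least $c$, and the lowest eigenprojection is $\Pi+O(|\xi|+|\eta|)$. Away from this point the Bloch matrix is uniformly positive.

We unfreeze $\eta$ by a sharp Gårding argument [18]. Let $T(\eta)\ge0$ be the difference of the two sides in either line of (B1). Take a smooth, real, even, compactly supported $f$ with $\int f^2=1$, and put $f_z(x)=\epsilon^{1/2}f(\epsilon(x-z))$. The operator

$$
\int dz\,f_z\,T(\eta_z)\,f_z
$$

is nonnegative. In the second case this holds on vectors supported in $|\eta_x|\le\pi/q$.

As a function of $z$, the weight $f_z(x)f_z(x')$ is even about $(x+x')/2$. For bounded $|x-x'|$ it has mass $1+O(\epsilon^2)$ and second moment $O(\epsilon^{-2})$. By Taylor's theorem, each matrix element of the integral equals that of $T(\eta_{(x+x')/2})$ up to $O(\epsilon^2+\delta^2\epsilon^{-2})=O(\epsilon^2)$. All these operators have finite range, so

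$$
k\ge c(1-\cos q\eta)-C\epsilon^2,\qquad
\langle\psi,k\psi\rangle\ge c\,\mathcal Q(\psi)-C\epsilon^2\|\psi\|^2,\tag{B2}
$$

the latter for $\psi$ supported in $|\eta|\le\pi/q$.

*Splitting.* Choose smooth, nonnegative, $2\pi/q$-periodic functions $\chi,\bar\chi$ of $\eta$ with $\chi^2+\bar\chi^2=1$. We require $\bar\chi=0$ for $|\eta|\le\pi/(3q)$, and $\bar\chi=1$ for $2\pi/(3q)\le|\eta|\le\pi/q$. The components of the support of $\bar\chi$ are the *barriers*. The intervals of half-width $\pi/q$ in $\eta$ around the wells are the *blocks*. Put

$$
r=\bar\chi(k-c_0)\bar\chi,\qquad g=k-r .
$$

By (B2), $r\ge0$ for a small fixed $c_0>0$, and $r$ is a direct sum over barriers. The off-diagonal elements $k_{jj'}(1-\bar\chi_j\bar\chi_{j'})$ of $g$ vanish between different blocks, so $g$ is a direct sum over blocks.

For coupled sites, $1-\bar\chi_j\bar\chi_{j'}-\chi_j\chi_{j'}=O(\delta^2)$. Hence $g=\chi k\chi+c_0\bar\chi^2+O(\delta^2)$. On one block we also have $\mathcal Q(\psi)\le2\mathcal Q(\chi\psi)+C\|\bar\chi\psi\|^2$, because $1-\chi\le\bar\chi$. Therefore, for $\psi$ on one block and extended by zero,

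$$
\langle\psi,g\psi\rangle\ge c\,\mathcal Q(\psi)-C\epsilon^2\|\psi\|^2 .\tag{B3}
$$

The many-body Hamiltonian now splits exactly as

$$
H=\sum_{m=1}^M(G_m+R_m),\qquad G_m=A_m-\nu\epsilon^2\hat N_m ,\tag{B4}
$$

where $\hat N_m$ counts the magnons in block $m$, and

$$
\begin{aligned}
A_m&=\sum_{\text{block }m}\Big[g_{jj'}\sigma_j^+\sigma_{j'}^-+V_{j'-j}(1-\bar\chi_j\bar\chi_{j'})\hat n_j\hat n_{j'}\Big],\\
R_m&=\sum_{\text{barrier }m}\Big[r_{jj'}\sigma_j^+\sigma_{j'}^-+V_{j'-j}\bar\chi_j\bar\chi_{j'}\hat n_j\hat n_{j'}\Big].
\end{aligned}
$$

The repulsion is summed over $j<j'$ only. The operator $R_m$ acts on blocks $m$ and $m+1$. It is nonnegative, and it annihilates configurations in which its barrier is empty. Both $G_m$ and $R_m$ have norm at most $C\epsilon^{-2}$.

## Appendix C: Spectrum of one well

*One magnon.* Put $Y=\epsilon(y-x_0/q)$, so that $\eta=2\pi\,{\rm sgn}\,\delta\,(q\epsilon Y+\epsilon^2s)$. On smooth compactly supported functions of $Y$, Taylor expansion gives

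$$
k=k_0+\epsilon k_1+\epsilon^2k_2+O(\epsilon^3).
$$

Here $k_0$ is the Bloch matrix at the minimum. The term $k_1$ is linear in $\hat\xi=i\partial_Y$ and $Y$, and $k_2$ is quadratic plus a constant matrix. None of them depends on $x_0$. Since $E$ is stationary, $\Pi k_1\Pi=0$.

Let $S$ be the inverse of $k_0$ on $u^\perp$, extended by $Su=0$. For a scalar function $f$ define

$$
\mathcal Tf=uf-\epsilon Sk_1uf+\epsilon^2S(k_1Sk_1-k_2)uf .
$$

Comparing powers of $\epsilon$ yields

$$
k\,\mathcal Tf=\epsilon^2u\,h_{\rm eff}f+O(\epsilon^3),\tag{C1}
$$

$$
h_{\rm eff}=\langle u|k_2-k_1Sk_1|u\rangle=a\hat\xi^2+b\hat\zeta^2+\lambda_0+\omega/2,\tag{C2}
$$

where $\hat\zeta=\hat\xi+2\pi q^2\,{\rm sgn}\,\delta\;Y$.

The quadratic part of (C2) is the second-order perturbation formula for the Hessian in Eq. (3). The constant matrix and the operator ordering contribute a real constant, which defines $\lambda_0$. Since $|[\hat\xi,\hat\zeta]|=2\pi q^2$, the eigenvalues of $h_{\rm eff}$ are those of Eq. (4). For $q=1$, direct evaluation gives $h_{\rm eff}=J_2\hat\xi^2+J_1\hat\zeta^2/4$, which is Eq. (5).

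**Lemma C.** *Fix $N$ and $l$. As $\delta\to0$, the $l$th eigenvalue of $\epsilon^{-2}A_m$ in the $N$-magnon sector converges to the $l$th smallest of the sums $\lambda_{l_1}+\dots+\lambda_{l_N}$ with $l_1<\dots<l_N$, counted with multiplicity. In a corresponding normalized eigenstate, the probability of finding a magnon on a barrier is at most $Ce^{-c/\epsilon}$. Both statements are uniform in the well.*

*Proof.* An $N$-magnon state is a symmetric function $\psi$ of $N$ sites that vanishes when two sites coincide. Its energy is $\sum_i\langle\psi,g^{(i)}\psi\rangle$ plus the nonnegative repulsion.

Let $\mathcal W=\{Y_1<\dots<Y_N\}$, and let $h_{\mathcal W}=\sum_ih_{\rm eff}^{(i)}$ with Dirichlet conditions on $\partial\mathcal W$. Odd reflection identifies $h_{\mathcal W}$ with the free-fermion oscillator [10]. Its eigenvalues are therefore the stated sums.

*Upper bound.* For $f\in C_c^\infty(\mathcal W)$, sample $\epsilon^{N/2}\mathcal T^{\otimes N}f$ on the lattice. On its support the magnons are at least $c/\epsilon$ apart and far from the barriers. The hard core, the repulsion, and the cutoffs thus have no effect.

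After symmetrization and division by $\sqrt{N!}$, inner products of these vectors converge to those in $L^2(\mathcal W)$. By (C1), the matrix elements of $\epsilon^{-2}A_m$ converge to those of $h_{\mathcal W}$. Since $C_c^\infty(\mathcal W)$ is a form core, the min-max principle gives the upper bound.

*Lower bound.* Take any sequence of wells with $\delta\to0$, and orthonormal eigenvectors for the first $l$ eigenvalues. By the upper bound and (B3), these eigenvalues are $O(\epsilon^2)$, and each eigenvector obeys

$$
\sum_i\left(\|\eta_i\psi\|^2+\|(1-\Pi_i)\psi\|^2+\|\nabla_i\psi\|^2\right)\le C\epsilon^2 .\tag{C3}
$$

Define the envelope $F(\mathbf y)=\langle u^{\otimes N},\psi(\mathbf y)\rangle$. Then $\|\psi-u^{\otimes N}F\|\le C\epsilon$.

By (C3), the multilinear interpolations of $\epsilon^{-N/2}F$ in the variables $Y_i$ are bounded in $H^1$ and have bounded second moments. Along a subsequence they converge strongly in $L^2$ and weakly in $H^1$, and the rescaled eigenvalues converge too. The $l$ limits $F_\infty$ are symmetric and orthonormal.

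We next show that they vanish on $\partial\mathcal W$. Choose a site $j$ of the supercell with $u_j\neq0$. If $y_i=y_{i'}$, the hard core makes $\psi(\mathbf y)$ orthogonal to the unit product vector with magnons $i,i'$ on site $j$ and all other factors equal to $u$. Hence

$$
|u_j|^2|F(\mathbf y)|\le\|\psi(\mathbf y)-u^{\otimes N}F(\mathbf y)\| ,
$$

and so $\sum_{y_i=y_{i'}}|F|^2\le C\epsilon^2$. Telescoping in $y_i$ and using (C3) gives, for $\ell\ge1$,

$$
\sum_{|y_i-y_{i'}|\le\ell}|F|^2\le C\ell^2\epsilon^2 .
$$

In the limit, the integral of $|F_\infty|^2$ over the strip $|Y_i-Y_{i'}|<w$ is at most $Cw^2$. For an $H^1$ function, this integral divided by $w$ tends to a positive multiple of the squared norm of the trace on $Y_i=Y_{i'}$. The trace therefore vanishes, and $F_\infty|_{\mathcal W}$ lies in the form domain of $h_{\mathcal W}$.

Finally, pair the lattice eigenvalue equation with $\epsilon^{N/2}\mathcal T^{\otimes N}f$ for $f\in C_c^\infty(\mathcal W)$. By (C1), the limit equation says that $F_\infty|_{\mathcal W}$ is an eigenfunction of $h_{\mathcal W}$ with the limiting eigenvalue. We have found $l$ orthogonal eigenfunctions, which proves the lower bound. The sequence of wells was arbitrary, so the convergence is uniform.

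*Localization.* We use Agmon's method [19]. On configurations $X$, let $w_X=\exp(\epsilon\sum_i|x_i-x_0|)$. If $A_m\psi=\mathcal E\psi$, then

$$
\langle w\psi,(A_m-\mathcal E)w\psi\rangle=-\tfrac12\sum_{X,X'}(A_m)_{XX'}(w_X-w_{X'})^2\,\bar\psi_X\psi_{X'}\le C\epsilon^2\|w\psi\|^2 .
$$

With $\mathcal E=O(\epsilon^2)$ and (B3), this implies

$$
\Big\langle w\psi,\Big[\sum_i\epsilon^2(x_i-x_0)^2-C\Big]w\psi\Big\rangle\le0 .
$$

The weight $w$ is bounded wherever the bracket is less than one, so $\|w\psi\|\le C$. If a magnon is on a barrier, then $w\ge e^{1/(6q\epsilon)}$. This proves the last claim. ∎

*Many magnons.* We also need a bound that is uniform in $N$. Let $\mathcal E_N$ be the lowest $N$-magnon energy of $A_m$ at $V=0$. For $N\ge N_0$, the reduced state of $N_0$ magnons is again supported on symmetric hard-core functions. The energy is a one-body expectation value, so $\mathcal E_N/N\ge\mathcal E_{N_0}/N_0$.

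Take $N_0=2n+3$, for which $\mathcal E_{N_0}/N_0=\epsilon^2[\lambda_{n+2}+o(1)]$. Since $V\ge0$, all sectors with $N\ge N_0$ satisfy

$$
G_m\ge N\epsilon^2[\omega-o(1)] .
$$

The finitely many remaining sectors are covered by Lemma C. Under condition (6), we conclude the following.

- $G_m$ has a unique ground state $\Omega_m$. It contains $n$ magnons and has energy $E_m<0$.
- Its gap is $\epsilon^2[\min(\nu-\lambda_n,\lambda_{n+1}-\nu)+o(1)]$.
- Its gap within the $n$-magnon sector is $\epsilon^2[\omega+o(1)]$.

## Appendix D: Stability of the gap

The stability of gapped product states is known [13,20]. We need a version that depends polynomially on the size of the local terms and not at all on the local dimension, so we give a proof.

**Lemma D.** *Consider a ring of $M\ge3$ finite-dimensional sites and a normalized product vector $\Omega=\bigotimes_m\Omega_m$. Let $P_m=|\Omega_m\rangle\langle\Omega_m|$ and $D=\sum_m(1-P_m)$. Let $K=\sum_mK_m$ and $B=\sum_mB_m$ have Hermitian terms acting on sites $m,m+1$, with $\|K_m\|\le\Lambda$, $\|B_m\|\le\beta$, and $\Lambda\ge1$. Assume $K\Omega=0$ and $K\ge D$, and put $\beta'=\beta\Lambda^{10}$.*

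*There is an absolute constant $C_*\ge1$ such that, if $C_*\beta'\le1/4$, then*

$$
\mathcal U^\dagger(K+B)\,\mathcal U={\rm const}+K+\Gamma,\qquad \Gamma\Omega=0,\qquad \pm\Gamma\le C_*\beta'D\tag{D1}
$$

*for some unitary $\mathcal U$. If all terms conserve the magnon number, so does $\mathcal U$.*

*Proof.* We use the Lieb-Robinson bound in the following form [21]. Let $\mathcal F(d)$ be $e^{-d}(1+d)^{-2}$ or $(1+d)^{-8}$. Suppose that the terms of a possibly time-dependent Hamiltonian whose supports contain two sites at distance $d$ have total norm at most $J\mathcal F(d)$. Then, for operators with disjoint supports $S_1,S_2$,

$$
\|[O_1(t),O_2]\|\le C\|O_1\|\|O_2\|\,e^{CJ|t|}\sum_{m\in S_1,\,m'\in S_2}\mathcal F(d(m,m')),\tag{D2}
$$

with an absolute constant $C$.

We say that $O$ has *tail* $T(\ell)$ around $m$ if, for every $\ell\ge1$, it is within $T(\ell)$ of an operator on the ball of radius $\ell$ around $m$. Averaging over unitaries outside the ball turns a commutator bound into a tail bound. The resulting approximant is the normalized partial trace.

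*Step 1: spectral flow.* Put $K_s=K+sB$. Let $[0,s_*]$ be the maximal subinterval of $[0,1]$ on which $K_s$ has a unique ground state and a gap of at least $1/2$. We work on this interval.

Fix a real even Schwartz function $f$ with $\int f=1$ and Fourier transform supported in $(-1/2,1/2)$. Let $f_1$ be the odd function equal to $\int_t^\infty f$ for $t>0$. Following Ref. [22], we write $B_m(t)=e^{itK_s}B_me^{-itK_s}$ and define

$$
\bar B_m=\int f(t)B_m(t)\,dt,\qquad X_m=\int f_1(t)B_m(t)\,dt,\qquad X=\sum_mX_m .
$$

Integration by parts gives $B+i[K_s,X]=\sum_m\bar B_m$. The solution of $\partial_s\mathcal U=iX\mathcal U$ with $\mathcal U(0)=1$ therefore satisfies

$$
\partial_s(\mathcal U^\dagger K_s\,\mathcal U)=\sum_m\mathcal U^\dagger\bar B_m\,\mathcal U .
$$

By the choice of $f$, each $\bar B_m$ commutes with the ground-state projection of $K_s$. First-order perturbation theory then shows that the ground-state projection of $\mathcal U^\dagger K_s\,\mathcal U$ is constant. It equals $|\Omega\rangle\langle\Omega|$, so $\Omega$ is an eigenvector of every $\mathcal U^\dagger\bar B_m\,\mathcal U$.

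Subtracting these eigenvalues and integrating over $s$ gives

$$
\mathcal U^\dagger K_s\,\mathcal U={\rm const}+K+\sum_m\Gamma_m,\qquad \Gamma_m\Omega=0 .
$$

*Step 2: locality.* By (D2), $B_m(t)$ has tail $C\beta e^{C\Lambda|t|-\ell}$. Split the time integrals at $|t|=\ell/(2C\Lambda)$ and use the rapid decay of $f$ and $f_1$. Then $\bar B_m$ and $X_m$ have norm at most $C\beta$ and tail $C\beta'\ell^{-10}$.

Telescoping the partial traces gives $X=\sum_{m,\ell}X_{m,\ell}$, where $X_{m,\ell}$ acts on a ball of radius $\ell$ and

$$
\|X_{m,\ell}\|\le C\beta'\ell^{-10}.\tag{D3}
$$

So $X$ satisfies the hypothesis of (D2) with $\mathcal F(d)=(1+d)^{-8}$ and $J\le C\beta'\le C$.

Now approximate $\bar B_m$ on a ball of radius $\ell/2$ and apply (D2) to the flow $\mathcal U$. The double sum in (D2) is at most $C\ell^{-6}$. Thus $\Gamma_m$ has norm at most $C\beta$ and tail $C\beta'\ell^{-6}$.

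*Step 3: relative bound.* Let $\mathbb E_\ell$ take the expectation value in $\Omega$ on all sites outside the ball of radius $\ell$ around $m$, and put $\mathbb E_0=0$. For $\ell\ge1$ this map is a contraction that fixes operators on the ball. Hence the operators $z_\ell=(\mathbb E_\ell-\mathbb E_{\ell-1})\Gamma_m$ sum to $\Gamma_m$ and obey $\|z_\ell\|\le C\beta'\ell^{-6}$.

Each $z_\ell$ is Hermitian, acts on the ball, and annihilates $\Omega$. Therefore

$$
\pm z_\ell\le\|z_\ell\|\sum_{m'\in\text{ball}}(1-P_{m'}).
$$

Every site lies in at most $2\ell+1$ balls of radius $\ell$. Summing over $m$ and $\ell$ proves (D1) for $K_s$, for all $s\le s_*$.

The gap at $s_*$ is thus at least $3/4$. By continuity, $s_*=1$. Finally, $X$ conserves the magnon number whenever $K$ and $B$ do, and hence so does $\mathcal U$. ∎

## Appendix E: Proof of Theorem 2 and Corollary 3

*Ground state.* We regard each block as one site. For $0\le\sigma\le1$, consider

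$$
H_\sigma=\sum_m(G_m+\sigma R_m),
$$

so that $H_1=H$. Let $\Delta_0\ge c\epsilon^2$ be the smallest gap of the $G_m$. With $\bar P_m=1-P_mP_{m+1}$, define

$$
K_m=\frac{G_m-E_m+\sigma\bar P_mR_m\bar P_m}{\Delta_0},\qquad
B_m=\frac{\sigma(R_m-\bar P_mR_m\bar P_m)}{\Delta_0}.
$$

Then $H_\sigma=\Delta_0(K+B)+{\rm const}$ and $K\Omega=0$. Because $R_m\ge0$, we also have $K\ge D$.

We may take $\Lambda=C\epsilon^{-4}$. By Lemma C,

$$
\|B_m\|\le2\|R_m\Omega\|/\Delta_0\le C\epsilon^{-4}e^{-c/\epsilon}.
$$

Hence $\beta'\to0$ as $\delta\to0$, uniformly in all other parameters. Lemma D applies and gives

$$
\mathcal U^\dagger H_\sigma\,\mathcal U-E_{\rm gs}\ge(1-C_*\beta')\sum_m(G_m-E_m),\tag{E1}
$$

where $E_{\rm gs}$ is the energy of the eigenvector $\mathcal U\Omega$. So $\mathcal U\Omega$ is the unique ground state. Since $\mathcal U$ conserves $\hat N$, it contains $nM$ magnons. This proves (a).

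*Gaps.* Equation (E1) gives the lower bound on $\Delta$. The gap $\Delta_{\rm fix}$ does not depend on $\mu$, so we may choose $\nu$ midway between $\lambda_n$ and $\lambda_{n+1}$.

Consider a product eigenstate of the $G_m$ with $nM$ magnons, other than $\Omega$. Either it has an excited block with $n$ magnons, or it has at least two blocks with a different magnon number. In both cases it costs at least $\epsilon^2[\omega-o(1)]$. With (E1), this bounds $\Delta_{\rm fix}$ from below.

For the matching upper bounds, replace one factor $\Omega_m$ by the relevant first excited state of $G_m$. In the resulting trial vector $D=1$, and Lemma C makes the expectation values of the barrier terms exponentially small. Inserting it into (D1) proves (b).

*Chern number.* The family $H_\sigma(\theta,\phi)$ is smooth in all three parameters and periodic in both angles. The positions of the block boundaries play no role, since at $\sigma=0$ the sites near them are decoupled and empty. The ground state is unique throughout, so $\mathcal C$ can be computed at $\sigma=0$.

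At $\sigma=0$ the twist affects only the block that contains the cut. There it amounts to conjugation by $e^{i\phi\hat N_R}$, where $\hat N_R$ counts the magnons of that block to the right of the cut. The Berry phase is therefore $2\pi\langle\hat N_R\rangle$ modulo $2\pi$.

When a block moves across the cut from left to right, $\langle\hat N_R\rangle$ changes continuously from $0$ to $n$. As $\theta$ increases by $2\pi$, the blocks move by $1/\delta$ rungs. This is $q$ block lengths in the direction ${\rm sgn}\,\delta$, which proves (c).

*Free fermions.* Let $P_<$ be the spectral projection of $g$ below $\nu\epsilon^2$. By Lemma C with $N=1$, it has rank $nM$, and $\|rP_<\|$ is exponentially small.

For $0\le\sigma\le1$, the matrix $g+\sigma r-\nu\epsilon^2$ is thus negative definite on the range of $P_<$. It is positive definite on the orthogonal complement, because $r\ge0$. It therefore has exactly $nM$ negative eigenvalues and no zero eigenvalue. At $\sigma=1$ it equals $h-\mu$. The computation of the Chern number at $\sigma=0$ applies unchanged to the Slater determinant, and (d) follows. ∎

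*Infinite chain.* Take rational fluxes $\alpha_i\to\alpha$ and admissible lengths $L_i\to\infty$. Pass to a subsequence along which the ground states converge on local operators. For $\mu$ in the interior of the window (6), the finite-ring ground states do not depend on $\mu$, and they obey (8) with a common $\Delta>0$. Both properties pass to the limit.

To identify the density, let $\hat N_I$ count the magnons in an interval $I$ of blocks. Along the spectral flow, $\partial_s\langle\hat N_I\rangle=i\langle[\hat N_I,X]\rangle$. Each $X_{m,\ell}$ conserves the magnon number, so it contributes only if its ball contains an end of $I$.

For each $\ell$ there are at most $C\ell$ such terms, and by (D3) each contributes at most $C\ell\epsilon^{-2}\beta'\ell^{-10}$. Hence $\langle\hat N_I\rangle$ differs from $n$ times the number of blocks by a bound independent of $I$ and $L$. The limit state therefore has density $n|q\alpha-p|$.

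Finally, let $\delta_0(p/q)$ be the threshold for $n=1$ and $\kappa=\omega/4$. For each $Q$, the set

$$
\mathcal O_Q=\bigcup_{p/q:\;q\ge Q}\left\{\alpha:\;0<|\alpha-p/q|<\min\left(\delta_0(p/q),\,q^{-2}\right)\right\}
$$

is open and dense. By Baire's theorem, $\bigcap_Q\mathcal O_Q$ is a dense $G_\delta$ set. Every flux in it has plateaus with $|\mathcal C|=q$ and $0<\rho<1/q$ for arbitrarily large $q$. ∎
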